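\documentclass[pra,twocolumn,amsfonts,amssymb,amsmath,floatfix,a4paper]{revtex4-1}
\usepackage[utf8]{inputenc}

\begin{document}

\title{Multitime quantum communication: Counterfactual at no extra Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vaidman [arXiv:2306.16756] gave an example of a counterfactual protocol with a nonvanishing ``Cost'', Griffiths's measure of channel usage. Griffiths replied that the objection does not concern protocols which succeed with high probability. I prove that every single-photon protocol in which Bob either applies a unitary or blocks the channel can be made free of the weak trace, to any prescribed order, with no increase of Cost and with an arbitrarily small loss of efficiency. In particular, a bit can be sent counterfactually, with no errors and no shutter, at the minimal Cost allowed by Griffiths's bound. Counterfactuality does restrict a combination of the Costs of the forward and backward evolving waves, for which I derive an asymptotically sharp bound.
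\end{abstract}

\maketitle

Vaidman \cite{Comment} disputed the relevance to counterfactual communication of ``Cost'', the squared amplitude sent through the channel, which Griffiths \cite{Griff} had proposed as a measure of channel usage. His evidence was the interaction-free measurement \cite{IFM}. It is the original example of a counterfactual protocol, and yet half of the photon's weight enters the channel.

The dispute goes back to the protocols of Hosten et al.\ \cite{Hosten} and Salih et al.\ \cite{Salih13}, which were claimed to be counterfactual for both values of a bit. For one of the values the detected photon leaves a weak trace in the channel \cite{V07,V15}. Aharonov and Vaidman \cite{AV19} removed the first order of this trace by doubling the inner interferometers, and a protocol of this kind has been realized \cite{Pan}. Vaidman \cite{Va19} noted that longer chains push the trace to higher orders. These constructions, like all the trace-free protocols known to me, depend on Bob's having a shutter. Their Cost becomes large when the efficiency is made high, for a reason recalled below.

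The role of the failed runs has also been debated \cite{ArBa,WCV}. Cost includes them, while the trace criterion does not. In the interaction-free measurement they are the majority, and Griffiths \cite{Reply} answered that Vaidman's concern is not relevant to a protocol which succeeds with high probability. One example cannot settle this. It remains conceivable that an efficient protocol has to pay in Cost for the absence of a trace, or that some other function of Cost and efficiency recognizes counterfactuality. I will exclude both possibilities by showing that the trace can be removed from an arbitrary protocol while its statistics and Costs stay as close as we wish to the original ones.

I work in the framework of \cite{Griff}. Alice has one photon in finitely many modes, and Bob has to convey one of finitely many messages $\lambda$. The evolution is
\begin{equation}\label{prot}
U_N O_N^\lambda U_{N-1}\cdots U_1 O_1^\lambda U_0,\qquad O_n^\lambda=I\oplus B_n^\lambda .
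\end{equation}
Alice's unitaries $U_n$ do not depend on $\lambda$. In the $n$th use of the channel she sends $d$ modes to Bob, for example two polarizations, and receives them multiplied by the matrix $B_n^\lambda$. I assume that this matrix is either unitary (the use is {\it open}) or zero (the use is {\it blocked}). Parallel paths are described by consecutive uses, and intermediate detectors by modes which are set aside until the end.

The photon starts in a state $v$ of an input subspace. The modes of the legitimate detectors span the {\it accepted} subspace, and all other modes are rejected. Let $T^\lambda$ be the block of (\ref{prot}) from the input subspace to the accepted one. It contains the amplitudes of all legitimate events, including errors.

The forward wave $F$ is the matrix whose columns are the input basis states evolved to a given time. The backward wave $G$ is the matrix whose columns are the accepted basis states evolved back to that time by the adjoint operators. For a given message, let $f_n$ be the $d$ rows of $F$ in the channel just before the $n$th use, and $g_n$ the $d$ rows of $G$ in the channel just after it. The total Cost is
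\begin{equation}\label{cost}
Q^\lambda=\sum_n\left(\|f_nv\|^2+\|B_n^\lambda f_nv\|^2\right).
\end{equation}
I call $\|f_nv\|^2$ the outgoing Cost of the use. Griffiths proved that $Q^0Q^1\ge1$ for the transmission of a bit without errors and failures \cite{Griff}.

To describe the trace, replace $B_n^\lambda$ by $B_n^\lambda+E_n$ in every open use, with arbitrary disturbances $E_n$. From a blocked use nothing returns, disturbed or not. Then $T^\lambda$ becomes a polynomial which is at most linear in each $E_n$. I say that the protocol is {\it trace-free to order $r$} if, for every message, this polynomial has no terms of degrees $1,\dots,r$. The terms of degree one are $g_n^\dagger E_nf_n$. So order one means that in each open use $f_n=0$ or $g_n=0$. This is the usual condition that the forward and backward waves do not overlap in the channel \cite{AV19}.

The same terms vanish when the $E_n$ act also on an environment, as is seen by expanding them in matrix units of the channel modes. For a coupling of strength $\epsilon$, the probability of an accepted run with a changed environment is therefore $O(\epsilon^{2r+2})$, to be compared with order $\epsilon^2$ for a photon which simply passes through the channel. Even ideal nondemolition detectors, placed in any $r$ of the uses, never fire in an accepted run. Throughout, Alice's own optics is ideal, and the protocol is held fixed as $\epsilon\to0$.

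\medskip
\noindent{\bf Theorem 1.} {\it Take any protocol {\rm(\ref{prot})}, any order $r$, and any $0<\delta<1$. There is a protocol, trace-free to order $r$, in which each use $n$ is replaced by finitely many uses with the same operation $B_n^\lambda$ of Bob, and which has the following properties.

{\rm(i)} For every message, $T^\lambda$ is replaced by $\sqrt{1-\delta}\,T^\lambda$.

{\rm(ii)} For every message and input state, the uses replacing use $n$ have together a Cost between $1-\delta$ and $1$ times the Cost of use $n$.}
\medskip

The main step is to imitate a single use of the channel.

\medskip
\noindent{\bf Lemma.} {\it Let each of the $d\times d$ matrices $B^\lambda$ be unitary or zero, and let $0<q<1$. There is a protocol with the operation $B^\lambda$ in all its uses, trace-free to order one, for which $T^\lambda=qB^\lambda$ and the total outgoing Cost is between $q\|v\|^2$ and $\|v\|^2$.}
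\medskip

The proof uses Gram matrices, as in \cite{Griff}. The way of moving between two positive definite Gram matrices in small steps is due to Belovs and Yolcu \cite{BY}, whose ``Las Vegas complexity'' is the total outgoing Cost. The new point is to apply it to the forward and backward waves together, and to change their various overlaps in separate uses.

Messages with equal matrices can be identified, so let $B^1,\dots,B^m$ be distinct. At most one of them is zero. I denote its label by $b$, and the references to $b$ should be ignored if there is none. Collect the waves of all messages in one matrix,
\begin{equation}
M=(F_1,\dots,F_m,G_1,\dots,G_m),\qquad \Gamma=M^\dagger M .
\end{equation}
Alice's unitaries do not change $\Gamma$. A single use is specified by the $d\times d$ amplitudes $f_\lambda$ and $g_\lambda$, where the subscript now labels the message. The channel rows of $M$ before and after the use are
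\begin{align}
X&=(f_1,\dots,f_m,B^{1\dagger}g_1,\dots,B^{m\dagger}g_m),\nonumber\\
Y&=(B^1f_1,\dots,B^mf_m,g_1,\dots,g_m).
\end{align}
Thus $\Gamma$ changes by $\Delta=Y^\dagger Y-X^\dagger X$, with blocks
\begin{align}
\Delta(F_\lambda,F_\mu)&=f_\lambda^\dagger(B^{\lambda\dagger}B^\mu-I)f_\mu,\nonumber\\
\Delta(F_\lambda,G_\mu)&=f_\lambda^\dagger(B^{\lambda\dagger}-B^{\mu\dagger})g_\mu,\label{blocks}\\
\Delta(G_\lambda,G_\mu)&=g_\lambda^\dagger(I-B^\lambda B^{\mu\dagger})g_\mu .\nonumber
\end{align}
For $\lambda=\mu$ the second block always vanishes, and the other two vanish unless $\lambda=b$.

Denote by $X_*,Y_*,\Delta_*$ the matrices of the direct use, in which all $f_\lambda=g_\lambda=I$. This is the use we want to imitate. In its place, consider the following list of uses, where $s>0$ and the amplitudes not mentioned are zero:

(a) one use with $f_\lambda=I$ for all $\lambda$, and $g_b=I$;

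(b) for every $\mu\ne b$ and every $\lambda\ne\mu$, one use with $f_\lambda=sI$ and $g_\mu=I/s$;

(c) for every unordered pair of distinct messages, named $\lambda,\mu$ so that $\mu\ne b$, one use with $g_\lambda=sI$ and $g_\mu=I/s$.

In none of these uses does a message with an open channel have both waves present. By (\ref{blocks}), use (a) reproduces the blocks $(F_\lambda,F_\mu)$, $(F_\lambda,G_b)$, and $(G_b,G_b)$ of $\Delta_*$. The uses (b) reproduce the remaining blocks $(F_\lambda,G_\mu)$, and the uses (c) the remaining blocks $(G_\lambda,G_\mu)$. The only other contributions come from the amplitudes $sI$ of message $b$. Hence, after all amplitudes are multiplied by $\sqrt q$, the increments add up to
\begin{equation}\label{sum}
q\Delta_*+\sigma(P_G-P_F),\qquad \sigma=q(m-1)s^2,
\end{equation}
where $P_F$ and $P_G$ project on the columns of $F_b$ and $G_b$. The outgoing Cost of the list is between $q\|v\|^2$ and $(q+\sigma)\|v\|^2$ for every message. The large amplitudes $1/s$ belong only to backward waves, which Cost does not count.

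The list is implemented in the middle stage of a three-stage protocol. This stage acts on a main register of $d$ modes and on two auxiliary registers, each with $m$ groups of $d$ modes. Let $J_\lambda$ embed $d$ modes as the $\lambda$th group. A number $\kappa>0$ will be fixed below, independently of $s$. Choose $s$ so that $\sigma<\kappa^2$, and put $\kappa_b=\sqrt{\kappa^2-\sigma}$ and $\kappa_\lambda=\kappa$ for $\lambda\neq b$. The waves in the three registers at the beginning and at the end of the stage are to be
\begin{align}
F_\lambda^{\rm in}&=(\sqrt q\,I;\ \kappa J_\lambda;\ 0),\nonumber\\
G_\lambda^{\rm in}&=(\sqrt q\,B^{\lambda\dagger};\ 0;\ \kappa_\lambda J_\lambda),\label{in}\\[3pt]
F_\lambda^{\rm out}&=(\sqrt q\,B^\lambda;\ \kappa_\lambda J_\lambda;\ 0),\nonumber\\
G_\lambda^{\rm out}&=(\sqrt q\,I;\ 0;\ \kappa J_\lambda).\label{out}
\end{align}
Their Gram matrices are
\begin{align}
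\Gamma^{\rm in}&=qX_*^\dagger X_*+\kappa^2I-\sigma P_G,\nonumber\\
\Gamma^{\rm out}&=qY_*^\dagger Y_*+\kappa^2I-\sigma P_F .
\end{align}
Both are at least $(\kappa^2-\sigma)I>0$, and their difference is exactly (\ref{sum}).

Repeat the list $L$ times with all amplitudes divided by $\sqrt L$. The total increment and the Cost are unchanged. After each complete repetition, the accumulated matrix $\Gamma$ lies on the segment joining $\Gamma^{\rm in}$ and $\Gamma^{\rm out}$. Within a repetition it moves by $O(1/L)$, and $X^\dagger X=O(1/L)$ for every use. So, for a sufficiently large $L$, we have $\Gamma-X^\dagger X\ge0$ before every use.

Let $R=(\Gamma-X^\dagger X)^{1/2}$. The matrix $\binom RX$ has the same size and the same Gram matrix as the current $M$, so it equals $UM$ for some unitary $U$. This is Alice's operation, and it is the same for all messages. She then sends the last $d$ modes to Bob. For message $\lambda$, the operator $I\oplus B^\lambda$ takes the columns $F_\lambda$ of $\binom RX$ to those of $\binom RY$, and its adjoint takes the columns $G_\lambda$ of $\binom RY$ to those of $\binom RX$. Therefore the new $M$ is $\binom RY$, with Gram matrix $\Gamma+\Delta$, and we can continue. After the last use, one more unitary brings $M$ to the form (\ref{out}). The middle stage thus takes $F^{\rm in}_\lambda$ to $F^{\rm out}_\lambda$, its adjoint takes $G^{\rm out}_\lambda$ to $G^{\rm in}_\lambda$, and the amplitudes in the channel are the prescribed ones.

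The other two stages supply the auxiliary waves. They are built from filters which transmit for just one message $\mu$. For each $\nu\ne\mu$ choose unit vectors $x,y$ with $\langle y|(B^\mu-B^\nu)|x\rangle\ne0$. In one arm of a balanced Mach-Zehnder interferometer, send the photon to Bob in state $x$ and keep the component $y$ of what returns. In the other arm, multiply the amplitude by $-\langle y|B^\nu|x\rangle$. The transmission amplitude is
\begin{equation}
\tfrac12\langle y|(B^\lambda-B^\nu)|x\rangle .
\end{equation}
A chain of these $m-1$ interferometers transmits for $\lambda=\mu$ and for no other message. With attenuators and phase shifters we give all $m$ chains the same transmission amplitude $h$, where $0<h\le1$. The filter $\mu$ consists of $d$ copies of the chain, one for each mode of a group. Its outgoing Cost is at most $m$ times the entering weight. Here and below, all spare input ports are empty, and all spare output ports are rejected and never used again.

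Put
\begin{equation}
\beta=\frac{1-q}{m^2+1},\qquad \kappa=h\sqrt\beta .
\end{equation}
In the first stage, Alice directs the amplitude $\sqrt q\,v$ to the main register and $\sqrt\beta\,v$ to each of the $m$ filters, and rejects the rest. The output of filter $\mu$ is the $\mu$th group of the first auxiliary register. This prepares $F^{\rm in}_\lambda$.

In the last stage, the first auxiliary register is rejected, and the $\mu$th group of the second one passes through filter $\mu$. Beam splitters then direct to the $d$ accepted modes $\sqrt q$ times the main register plus $\sqrt\beta$ times the output of each filter. Evolving the accepted modes backward gives $G^{\rm out}_\lambda$.

By (\ref{in}), the backward wave vanishes at all outputs of the filters of the first stage, so it is absent from their uses of the channel. By (\ref{out}), the forward wave vanishes at all inputs of the filters of the last stage, so it is absent from theirs. The whole protocol is therefore trace-free to order one. It has $T^\lambda=G_\lambda^{{\rm out}\dagger}F_\lambda^{\rm out}=qB^\lambda$. Its outgoing Cost is at least $q\|v\|^2$ and, since $\sigma<\beta$, at most
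\begin{equation}
(q+\sigma+m^2\beta)\|v\|^2\le\|v\|^2 .
\end{equation}
This proves the Lemma.

Theorem 1 follows by concatenation, the device familiar from fault-tolerant computation \cite{KLZ}. Replace each of the $N$ uses of a protocol by the corresponding protocol of the Lemma, and at the same time attenuate by $q$ all the modes which stay with Alice. Each $O_n^\lambda$ turns into $qO_n^\lambda$, so $T^\lambda$ turns into $q^NT^\lambda$. The amplitude entering the $n$th replacement is $q^{n-1}f_nv$, so its outgoing Cost is between $q^{2N}$ and $1$ times the original one. The same is true for the returning Cost, which equals the outgoing Cost if $B_n^\lambda$ is unitary and vanishes otherwise.

With disturbances, the $n$th replacement acts as $q(B_n^\lambda+E_n')$. Every term of $E_n'$ has degree at least two in the disturbances inside this replacement, and $E_n'=0$ if the use is blocked. Suppose that the original protocol was trace-free to order $r\ge0$, where $r=0$ is no condition. Then every correction to $T^\lambda$ contains at least $r+1$ of the $E_n'$, so the new protocol is trace-free to order $2r+1$. After $k$ such substitutions the order is $2^k-1$. In each of them choose $q^{2N}=(1-\delta)^{1/k}$, with $N$ the current number of uses. This gives (i) and (ii) and completes the proof.

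The theorem applies even to the protocol in which Alice sends the whole photon to Bob, who writes his message in its polarization. Since the factor $\sqrt{1-\delta}$ is common to all messages, it also applies when $\lambda$ is a quantum register in a superposition. Letting $\delta\to0$, we see that the outcome probabilities and Costs of any protocol are limits of those of trace-free protocols. Consequently, {\it every nonstrict inequality between continuous functions of the outcome probabilities and Costs which holds for all trace-free protocols holds for all protocols}. This includes the protocols with efficiency as close to one as we wish.

The theorem also provides a counterfactual protocol of a new kind. Griffiths's bound is attained by a balanced Mach-Zehnder interferometer in which Bob multiplies one arm by $B^\lambda=(-1)^\lambda$ \cite{Griff}. The weak value of the projection on this arm is $\frac12$. Theorem 1 turns it into an error-free protocol with efficiency $1-\delta$, trace-free to order $r$ for both bits, with
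\begin{equation}\label{phase}
1-\delta\le Q^0,\,Q^1\le1 .
\end{equation}
Bob absorbs nothing in it. He only sets a phase.

No protocol in which Bob just opens ($B^0=I$) or blocks ($B^1=0$) the channel can do this. Indeed, following \cite{Griff}, let $K^\lambda$ be the total outgoing Costs of an error-free protocol with efficiency at least $1-\delta$ for both bits. The overlap of the two forward states falls from $1$ to at most $\delta$ in modulus. By (\ref{blocks}) and the Cauchy-Schwarz inequality, it changes by at most $\sqrt{K^0K^1}$. But $K^1$ is the probability of absorption by Bob, so $K^1\le\delta$ and
\begin{equation}
Q^0=2K^0\ge\frac{2(1-\delta)^2}{\delta}.
\end{equation}
The divergence of Cost in efficient counterfactual protocols is thus due to the shutter.

None of the three restrictions in Theorem 1 can be dropped. First, some failure is necessary, as was argued in \cite{WCV}. If for some message the photon is accepted with certainty, no amplitude is absorbed, and the backward evolution of its final state retraces the forward evolution. The weak value of the projection on the channel then equals the outgoing Cost of each use. Without a trace the photon never enters the channel, and its final state is the same for all messages. So Cost does measure the trace when the probability of failure is exactly zero, but this connection does not survive any positive probability of failure.

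Second, the order must be finite, in the spirit of the bound of Mitchison and Jozsa \cite{MJ}. If the terms of all positive degrees vanish, the choice $E_n=-B_n^\lambda$ shows that $T^\lambda$ is the same as with all uses blocked, and so it does not depend on $\lambda$.

Third, the theorem fails for partial absorbers. Take $d=1$, $B^0=t$ with $0<t<1$, and $B^1=0$. With the operation $z$ in all uses, the accepted amplitude $T(z)$ is a polynomial bounded by $1$ in the unit disk. A trace-free imitation of one use would have $T(0)=0$, $T(t)=qt$, and $T'(t)=0$. Then $[T(z)-qt]/[1-qt\,T(z)]$ is bounded by $1$ and has a double zero at $t$. By the Schwarz lemma its modulus at $z=0$ is at most $t^2$, so $q\le t$.

The large backward amplitudes in the construction suggest where the price of counterfactuality is paid. Consider the transmission of a bit with a fixed input state $v$. Let $u_\lambda$ be the normalized accepted final state, and let $\tilde Q^\lambda$ be the Cost (\ref{cost}) of the wave evolving backward from $u_\lambda$. Define
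\begin{equation}
\frac1{H^\lambda}=\frac1{Q^\lambda}+\frac1{\tilde Q^\lambda}.
\end{equation}

\noindent{\bf Theorem 2.} {\it Let all of Bob's operations be unitary. If the protocol is error-free, $\langle u_0|u_1\rangle=0$, has efficiency at least $1-\delta>\frac12$ for both bits, and is trace-free to order one, then
\begin{equation}\label{bound}
H^0H^1\ge(1-2\delta)^2 .
\end{equation}
Any four positive numbers $Q^0,\tilde Q^0,Q^1,\tilde Q^1$ with $H^0H^1=1$ are limits of the Costs of such protocols with $\delta\to0$.}
\medskip

To prove the bound, let $\psi_\lambda$ be the state evolving forward from $v$, and $\phi_\lambda$ the state evolving backward from $u_\lambda$. They obey the same unitary evolution, and so does
\begin{equation}
\chi_\lambda=\alpha_\lambda\psi_\lambda+(1-\alpha_\lambda)\phi_\lambda,\qquad
\alpha_\lambda=\frac{\tilde Q^\lambda}{Q^\lambda+\tilde Q^\lambda}.
\end{equation}
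The denominator is positive, since otherwise the final state would not depend on the bit. The two waves never meet in the channel, so the Cost of $\chi_\lambda$ is
\begin{equation}
\alpha_\lambda^2Q^\lambda+(1-\alpha_\lambda)^2\tilde Q^\lambda=H^\lambda ,
\end{equation}
half of which is outgoing. Each use changes $\langle\chi_0|\chi_1\rangle$ by at most twice the product of the norms of the two outgoing amplitudes. By the Cauchy-Schwarz inequality, the total change is at most $\sqrt{H^0H^1}$.

Let $p_\lambda\ge1-\delta$ be the efficiencies. Initially $\psi_\lambda=v$, and $\phi_\lambda$ is $\sqrt{p_\lambda}\,v$ plus a vector orthogonal to $v$ of norm at most $\sqrt\delta$. Therefore, initially,
\begin{equation}
{\rm Re}\,\langle\chi_0|\chi_1\rangle\ge1-\delta-(1-\alpha_0)(1-\alpha_1)\delta .
\end{equation}
At the end $\phi_\lambda=u_\lambda$, and $\psi_\lambda$ is $\sqrt{p_\lambda}\,u_\lambda$ plus a rejected vector of norm at most $\sqrt\delta$, so $|\langle\chi_0|\chi_1\rangle|\le\alpha_0\alpha_1\delta$. Since $\alpha_0\alpha_1+(1-\alpha_0)(1-\alpha_1)\le1$, the change is at least $1-2\delta$, which gives (\ref{bound}).

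For the last claim, take $B^\lambda=(-1)^\lambda$ and write $Q_F^\lambda=Q^\lambda$, $Q_G^\lambda=\tilde Q^\lambda$ for the four given numbers. In the proof of the Lemma, replace the list (a)--(c) by four uses labeled by $i,j\in\{F,G\}$. In use $(i,j)$ only wave $i$ of message $0$ and wave $j$ of message $1$ are present, with amplitudes $a_{ij}$ and $1/a_{ij}$, where
\begin{equation}
a_{ij}^2=H^1Q_i^0/Q_j^1 .
\end{equation}
By (\ref{blocks}) the increments add up to $\Delta_*$, so the construction goes through with $\sigma=0$. Using $H^0H^1=1$, we find
\begin{equation}
\sum_j a_{ij}^2=Q_i^0,\qquad \sum_i a_{ij}^{-2}=Q_j^1 .
\end{equation}
The forward and backward Costs of the filters are $O(\beta)$ and vanish as $q\to1$. Insert this device in Bob's arm of Griffiths's interferometer, and attenuate the other arm by $q$. The result is error-free and trace-free to order one, with efficiency $q^2$. Each wave enters the device with weight $\frac12$, and each use is counted in both directions, so the four Costs tend to the given values. This proves Theorem 2.

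Since $H^\lambda\le Q^\lambda$, in the limit $\delta\to0$ the bound (\ref{bound}) strengthens Griffiths's bound for trace-free protocols. It also does what no inequality for the forward Costs can do: it is violated by his optimal protocol, which has $H^0H^1=\frac14$. A trace-free protocol with $\tilde Q^\lambda=Q^\lambda$ must have $Q^0Q^1\ge4(1-2\delta)^2$. In the protocols (\ref{phase}), where $Q^\lambda\to1$, both backward Costs must diverge.

I have not tried to minimize the number of uses of the channel, which is finite but large, and the results do not decide whether the weak trace is the right definition of the presence of a photon. They do determine its relation to Cost when Bob's operations are unitary or blocking. However small the allowed probability of failure, the trace can be removed at no extra Cost, and what its absence restricts is the forward and the backward waves taken together.

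\end{document}
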